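# Exact second-order shift of the Fermi points in Hubbard ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the order-$U^2$ shift of the Fermi wavevectors of the two-leg Hubbard ladder exactly, for the full lattice dispersion and without a cut-off. The result holds whenever there are four Fermi points and consists of dilogarithms and single integrals of elementary functions. It is not proportional to the difference of the Fermi velocities. We prove that it changes sign at every filling: the smaller Fermi sea grows for weakly coupled chains and shrinks near the band edge. At half filling and at low density we find closed forms with exactly one zero, at $t_p\approx1.46\,t$ and at $k_1/k_2\approx0.22$ respectively. The low-density result also applies to the $t_1$–$t_2$ Hubbard model.

**Introduction** – Interactions can change the shape of a Fermi surface while leaving its volume fixed. In the two-dimensional Hubbard model this effect is of order $U^2$ and has been evaluated numerically [1]. Ladders are the simplest systems in which it occurs. Their Fermi surface consists of four points, $\pm k_1$ and $\pm k_2$, whose positions determine the weak-coupling phase diagram [2].

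Louis, Alvarez and Gros [3] derived one-loop renormalization-group equations for these points. For $k_1<k_2$ they obtained

$$
\Delta k\equiv\Delta k_2=-\Delta k_1\approx\frac{\Lambda_0U^2}{2\pi^2(v_1+v_2)}\Big(\frac1{v_1}-\frac1{v_2}\Big),\tag{1}
$$

where $\Lambda_0$ is a momentum cut-off, and concluded that the smaller Fermi sea tends to empty. Hamacher, Gros and Wenzel [4] later observed the collapse of a Fermi pocket in a numerical study of the $t_1$–$t_2$ model.

The opposite trend is known for weakly coupled chains. Fabrizio [5] noticed that interchain backscattering reduces $k_2-k_1$. Dusuel and Douçot [6] and Ledowski, Kopietz and Ferraz [7] calculated this reduction to logarithmic accuracy, and Ref. [7] pointed out that Eq. (1) omits terms of order $U^2$. Tsuchiizu [8] derived two-loop equations at half filling. These calculations use linearized bands and a cut-off. They cannot decide which trend prevails in a given Hubbard ladder, because states throughout the band contribute at order $U^2$.

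Here we evaluate the complete coefficient of $U^2$. To our knowledge neither this coefficient nor its change of sign has been obtained before. "Exact" refers throughout to this coefficient of the perturbation series.

**Second-order equations** – We consider a ladder with hopping $t$ along the legs, hopping $t_p>0$ on the rungs and $n$ electrons per site. The bands are $\epsilon_{1,2}(p)=\pm t_p-2t\cos p$. We use the standard definition of the Fermi points [6,7,9],

$$
\epsilon_a(k_a)+\Sigma_a(k_a,0)=\mu,\qquad k_1+k_2=\pi n,
$$

with the self-energy expanded in propagators whose poles lie at the true $k_a$.

In the band basis every vertex equals $U/2$ and conserves the parity under exchange of the legs. The Hartree term, including all insertions, is $Un/2$ for both bands, and there is no Fock term. The only other second-order diagram is the sunset diagram, which involves the integral

$$
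\int_{-\pi}^{\pi}\!dp_1\int_{-\pi}^{\pi}\!dp_2\,\frac ND,\qquad
\begin{aligned}
N&=(1-f_1)(1-f_2)f_3+f_1f_2(1-f_3),\\
D&=\eta_1+\eta_2-\eta_3 .
\end{aligned}\tag{2}
$$

Here $p_3=p_1+p_2-k_a$. A line $i$ in band $c$ has $\eta_i=\cos k_c-\cos p_i$ and occupation $f_i=\Theta(-\eta_i)$.

We denote (2) by $F_{ab}=F(k_a,k_b)$ when the three lines are in the bands $(a,b,b)$. We denote it by $P_{ab}=P(k_a,k_b)$ when they are in $(b,b,a)$, which describes pair hopping. Summing the four allowed assignments, we have

$$
\Sigma_a(k_a,0)=\frac{Un}{2}-\frac{U^2}{32\pi^2t}\big(F_{aa}+2F_{ab}+P_{ab}\big),\qquad b\ne a .
$$

The difference of the two Fermi conditions is then

$$
t_p=t(\cos k_1-\cos k_2)-\frac{U^2}{64\pi^2t}\,S,\tag{3}
$$

$$
S(k_1,k_2)=F_{22}-F_{11}+2(F_{21}-F_{12})+P_{21}-P_{12}.\tag{4}
$$

At fixed $t_p$ and $n$, and with $v_a=2t\sin k_a$, this gives

$$
\boxed{\;\Delta k=\frac{U^2}{32\pi^2t}\,\frac{S(k_1,k_2)}{v_1+v_2}\;}\tag{5}
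$$

to second order. The smaller Fermi sea shrinks when $S>0$.

Two general properties will be needed. First, where $N=1$ we have

$$
|D|=|\eta_1|+|\eta_2|+|\eta_3|\ge|\eta_i|^{2/3}|\eta_j|^{1/3},\qquad i\neq j,
$$

and $p_i,p_j$ may serve as integration variables. If the Fermi wavevector of line $i$ stays away from $0$ and $\pi$, then $|N/D|^{4/3}$ has a uniformly bounded integral. All terms in (4) therefore converge absolutely and are continuous for $0<k_1,k_2<\pi$. All except $F_{11}$ remain continuous at $k_1=0$.

Second, the particle–hole transformation $p_i\to p_i+\pi$, combined with a reflection, shows that $F$ and $P$ change sign under $(k_a,k_b)\to(\pi-k_a,\pi-k_b)$. Hence $S(\pi-k_2,\pi-k_1)=S(k_1,k_2)$, and we may assume $n\le1$. For $n>1$ our statements refer to the Fermi seas of holes.

**Band-conserving scattering** – The denominator of $F$ is

$$
D=\cos k_a-\cos p_1-\cos p_2+\cos p_3
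$$

and does not contain $k_b$. We restrict (2) to $|D|>\varepsilon$ and differentiate with respect to $k_b$. From $N=f_3(1-f_1-f_2)+f_1f_2$ we get

$$
\partial_{k_b}N=\sum_{\kappa=\pm k_b}\big[\delta(p_3-\kappa)(1-f_1-f_2)+\delta(p_2-\kappa)(f_1-f_3)\big].
$$

Write $s_a=\sin k_a$. On each of these four lines, $1/D=L'(p)/(s_a-\sin\kappa)$, where

$$
L(p)=\ln\left|\frac{\sin\frac{p-k_a}{2}}{\sin\frac{p-\kappa}{2}}\right|\quad(p_3=\kappa),\qquad
L(p)=\ln\left|\frac{\sin\frac{p-k_a}{2}}{\cos\frac{p+\kappa}{2}}\right|\quad(p_2=\kappa).
$$

In the first case $p$ is either $p_1$ or $p_2$. In the second case $p=p_1$.

The slope of $D$ has modulus $|s_a-\sin\kappa|$ at every zero. For given $\kappa$ the cut-off thus replaces each vanishing sine by the same small number $\delta$, and integrals over a full period vanish as $\varepsilon\to0$. With $\sigma_\pm=|\sin\frac{k_a\pm k_b}2|$ and $\gamma_\pm=|\cos\frac{k_a\pm k_b}2|$, the four line integrals, multiplied by $s_a-\sin\kappa$, are

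| | $p_3=\kappa$ | $p_2=\kappa$ |
|---|---|---|
| $\kappa=k_b$ | $\ln(s_a/s_b)$ | $\ln(s_b/s_a)$ |
| $\kappa=-k_b$ | $\ln[s_as_b\sigma_+^2/(\delta^2\sigma_-^2)]$ | $\ln[\delta^2\gamma_+^2/(s_as_b\gamma_-^2)]$ |

The first row cancels, and $\delta$ drops out of the second. Since $F$ is continuous and $F(k_a,0)=0$, we obtain

$$
F(k_a,k_b)=2\int_0^{k_b}\frac{dq}{\sin k_a+\sin q}\,\ln\left|\frac{\sin(k_a+q)}{\sin(k_a-q)}\right| .\tag{6}
$$

Now set $\Gamma=\sin\frac{k_a+k_b}2\big/\cos\frac{k_a-k_b}2$. Then

$$
\boxed{\;F(k_a,k_b)=\frac{\tfrac{\pi^2}{2}+\mathrm{Li}_2(s_a^2)-2\,\mathrm{Li}_2(s_a\Gamma)-2\,\mathrm{Li}_2(s_a/\Gamma)}{\cos k_a}\;}\tag{7}
$$

where $\mathrm{Li}_2$ denotes the real part of the dilogarithm, and $F(\pi/2,k_b)=0$.

To verify Eq. (7), differentiate it using

$$
\partial_{k_b}\ln\Gamma=\frac{\cos k_a}{s_a+s_b},\qquad
\frac{\Gamma(1-s_a\Gamma)}{s_a-\Gamma}=\frac{\sin(k_a+k_b)}{\sin(k_a-k_b)} .
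$$

This reproduces the integrand of (6). At $k_b=0$ the numerator of (7) is

$$
\tfrac{\pi^2}{2}+\mathrm{Li}_2(1-C^2)-2\,\mathrm{Li}_2(1-C)-2\,\mathrm{Li}_2(1+C),\qquad C=\cos k_a .
$$

It vanishes at $C=0$ and has zero derivative in $C$, so it is zero.

For $k_b=k_a$ and $k_b=\pi-k_a$ we have $\Gamma=s_a$ and $\Gamma=1/s_a$ respectively. Thus

$$
F(k,k)=F(k,\pi-k)=C\,h(C^2),\qquad
h(u)=\frac{\frac{\pi^2}6-\mathrm{Li}_2(1-u)}{u}=\frac1u\int_0^u\frac{\ln(1/v)}{1-v}\,dv,\tag{8}
$$

with $C=\cos k$. The function $h$ is the average of a decreasing function, and it falls strictly from $\infty$ to $\pi^2/6$ on $(0,1]$. Similarly, $|F(k,k)|$ is the average over $[0,|C|]$ of the increasing function $4v\ln(1/v)/(1-v^2)$. Hence

$$
|F(k,k)|\le\pi^2/6 .\tag{9}
$$

**Pair hopping** – We write the contribution of $f_1f_2(1-f_3)$ to $P$ as $-H(k_a,k_b)$. The other term follows by particle–hole symmetry:

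$$
P(k_a,k_b)=H(\pi-k_a,\pi-k_b)-H(k_a,k_b).\tag{10}
$$

With $p_{1,2}=x\pm q$, the condition $f_1f_2=1$ becomes $|x|+|q|<k_b$. Furthermore,

$$
\eta_3=2w,\qquad w=\sin x\,\sin(x-k_a),\qquad -D=2(\cos x\cos q-\cos k_b+w).
$$

The substitution $\tan(q/2)$ performs the $q$ integral and leaves

$$
\boxed{\;H(k_a,k_b)=4\int_{-k_b}^{k_b}dx\;\frac{\Theta(w)}{\sqrt{r_+r_-}}\;\mathrm{artanh}\Big(\sqrt{\frac{r_+}{r_-}}\,\tan\frac{k_b-|x|}{2}\Big)\;}\tag{11}
$$

Here $r_\pm=\cos x\pm(\cos k_b-w)$. One has $r_->0$ in the range of integration. For $r_+<0$ the integrand is continued analytically to an arctangent.

Equations (4), (5), (7), (10) and (11) give the shift for all $n$ and $t_p$ with four Fermi points. We now determine its sign.

**Weakly coupled chains** – Let $n<1$ and $k_{2,1}=\bar k\pm d$, with $\bar k=\pi n/2$ and $d\to0$. We first show that $P_{21}-P_{12}=O(d)$.

The integrand of $P$ is singular only where all three momenta approach Fermi points. Since $4\bar k\neq2\pi$, momentum conservation allows only

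$$
(p_1,p_2,p_3)=(\bar k,\bar k,\bar k)\quad\text{and}\quad(\pm\bar k,\mp\bar k,-\bar k).
$$

Near the first point, the region $N=1$ is a triangle of area $O(d^2)$ on which $|D|\ge\mathrm{const}\cdot d$. It contributes $O(d)$.

Near each of the other two points, the boundaries $p_1=\pm k_b$, $p_2=\mp k_b$ and $p_3=-k_a$ meet in a single point for every $d$, and $D$ vanishes there. We take this point as the origin. The region $N=1$ is then a fixed pair of wedges. At distance $r$ from the origin we have $|D|\ge\mathrm{const}\cdot r$ and $\partial_dD=O(r)$, so $\partial_d(1/D)=O(1/r)$ is integrable.

Elsewhere $1/D$ is smooth and the boundaries move by $O(d)$. This proves the claim.

Equation (8) gives $F_{22}-F_{11}=O(d)$, while Eq. (6) gives

$$
F_{ab}=F_{aa}+\frac{k_b-k_a}{\sin\bar k}\,\ln\frac1d+O(d).
$$

With $v=2t\sin\bar k$ we therefore find

$$
S=-\frac{8d}{\sin\bar k}\ln\frac1d+O(d),\qquad
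\frac{\Delta k}{d}\simeq-\Big(\frac{U}{2\pi v}\Big)^2\ln\frac1d .\tag{12}
$$

This is the logarithmic reduction known from Refs. [5–7]. The smaller Fermi sea grows, in contrast to Eq. (1).

**Band edge** – Next we let $k_1\to0$ at fixed $n<1$, and write $k=k_2=\pi n$ and $C=\cos k$. Equations (6)–(8) give $F_{11}\to\pi^2/6$, $F_{12}\to\pi^2/2$ and $F_{21}\to0$. Therefore

$$
S(0^+,k)=F(k,k)-\frac{7\pi^2}{6}+P(k,0)-P(0,k).\tag{13}
$$

In $P(k,0)$ we have $N=f_3$, so that $q$ runs over a full period. This gives

$$
\begin{aligned}
P(k,0)&=\int_0^k\frac{2\pi\,dx}{\sqrt{[1+\sin x\sin(k-x)]^2-\cos^2x}}\\
&=\int_0^\infty\frac{2\pi\,dy}{\sqrt{(1+2y)(1+2Cy+y^2)+(1-C^2)y^2}},
\end{aligned}
$$

where $y=\sin(k-x)/\sin x$. The last radicand increases with $C$ and equals $(1+y)^2(1+2y)$ at $C=1$. Evaluating the integral there, we find $P(k,0)\ge\pi^2$.

In $P(0,k)$ we have $N=f_1f_2$ and

$$
-D=4\Big[m+\sin\frac{p_1}2\sin\frac{p_2}2\cos\frac{p_1+p_2}2\Big],\qquad m=\sin^2\frac k2 .
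$$

We substitute $\sin(p_1/2)=\sqrt m\,X$ and $\sin(p_2/2)=\sqrt m\,Y$, and add the four quadrants. With $T=X^2Y^2$ the result is

$$
-P(0,k)=4\int_0^1\!\!\int_0^1\frac{1-mT}{\sqrt{(1-mX^2)(1-mY^2)}}\;\frac{dX\,dY}{1-T-mT(2-X^2-Y^2)} .
$$

The first fraction is at least $1$. The last denominator is positive and at most $1-T$. Hence

$$
-P(0,k)\ge4\int_0^1\!\!\int_0^1\frac{dX\,dY}{1-X^2Y^2}=\frac{\pi^2}{2}.
$$

Inserting both bounds and Eq. (9) into Eq. (13), we obtain

$$
\frac{\pi^2}{6}\le S(0^+,k)<\infty\qquad(0<k<\pi).\tag{14}
$$

A nearly empty band thus does tend to empty further. The coefficient of $U^2$ in $\Delta k$ stays finite as $v_1\to0$.

The same integrals locate the point at which the bottom of the empty antibonding band crosses the chemical potential. For an exactly empty band $F_{11}$ is zero rather than $\pi^2/6$, and Eq. (3) gives

$$
t_p^{c}=t(1-\cos\pi n)-\frac{U^2}{64\pi^2t}\Big[S(0^+,\pi n)+\frac{\pi^2}{6}\Big].\tag{15}
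$$

For every $n<1$ the second-order term lowers this threshold by at least $U^2/192t$.

**Half filling** – For $n=1$ we have $v_1=v_2$, and Eq. (1) predicts no shift. Let $k=k_1=\pi-k_2$, $s=\sin k$ and $C=\cos k$. To the order needed, $C=t_p/2t$. Particle–hole symmetry and Eq. (8) reduce Eq. (4) to

$$
S=-6\,C\,h(C^2)-2P_{12}.
$$

In $P_{12}$ we set $x_{1,2}=(k-p_{1,2}-\pi)/2$ and $x_3=(k+p_3)/2$. These variables are defined modulo $\pi$, and we choose $x_1+x_2+x_3=k$. Then

$$
P_{12}=\int_0^\pi\!\!\int_0^\pi\frac{N\,dx_1dx_2}{\cos x_1\cos x_2\cos x_3-C},\tag{16}
$$

and $N=1$ exactly when the three signs $\tau_i=\mathrm{sgn}(C-s\cot x_i)$ agree. Equivalently,

$$
N=\tfrac14(1+\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1).
$$

We read each of the four terms as a principal value. By permutation symmetry we may replace $N$ by $\tfrac14(1+3\tau_1\tau_2)$, which no longer involves $x_3$. We then substitute

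$$
u_1=\cot x_1=\frac Cs(1-3X),\qquad u_2=\cot x_2=\frac Cs(1-3Y),
$$

and define $Z=1-X-Y$. Expanding $\cos x_3=\cos(k-x_1-x_2)$ gives

$$
\begin{aligned}
\frac{\cos x_1\cos x_2\cos x_3-C}{\sin^2x_1\sin^2x_2}
&=s\,u_1u_2(u_1+u_2)-C(1+u_1^2+u_1u_2+u_2^2)\\
&=-\frac{C}{s^2}\,(1-27C^2XYZ).
\end{aligned}
$$

Consequently

$$
P_{12}=-9C\;\mathrm{P.V.}\!\int_{\mathbb R^2}\frac{1+3\,\mathrm{sgn}(XY)}{4}\,\frac{dX\,dY}{1-27C^2XYZ}.
$$

The denominator is again symmetric in three variables, although $Z$ is not the image of $x_3$. We can therefore symmetrize the numerator once more. It becomes the indicator function of the set where $X,Y,Z$ have equal signs. Since $X+Y+Z=1$, this set is the triangle $X,Y,Z>0$.

These steps are allowed because the curve of poles is smooth for $0<C<1$. The cubic $27C^2XYZ=1$ has a singular point only for $C=1$. Its points at infinity correspond to the permutations of $(x_1,x_2,x_3)=(k,0,0)$, where the denominator of (16) has nonzero gradient. The principal values thus depend neither on the coordinates nor on the order of integration. No term arises at infinity, since integration across a branch of the cubic at distance $R$ gives $O(R^{-2}\ln R)$.

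The integral of $(XYZ)^j$ over the triangle is $j!^3/(3j+2)!$. We obtain $P_{12}=-\frac92C\,G(C^2)$, with

$$
G(u)=2\sum_{j\ge0}\frac{27^j\,j!^3}{(3j+2)!}\,u^j={}_3F_2\big(1,1,1;\tfrac43,\tfrac53;u\big).
$$

The shift at half filling is therefore

$$
\boxed{\;\Delta k=\frac{3U^2}{128\pi^2t^2}\,\frac{C}{\sqrt{1-C^2}}\,\big[3G(C^2)-2h(C^2)\big],\qquad C=\frac{t_p}{2t}\;}\tag{17}
$$

The function $G$ increases from $1$ to $\infty$, while $h$ decreases from $\infty$ to $\pi^2/6$. The square bracket thus has exactly one zero. Summing the series gives $-0.020$ at $t_p=1.46\,t$ and $+0.025$ at $t_p=1.47\,t$. For the isotropic ladder, $t_p=t$, Eq. (17) yields $\Delta k=-2.64\times10^{-3}\,(U/t)^2$.

**Low density** – We now let $k_1,k_2\to0$ at fixed ratio. In each term of $N$, at least one line is confined to a Fermi sea. Moreover $|\eta_i|\ge\mathrm{const}\cdot|p_i^2-k_c^2|$ for a line in band $c$. After rescaling the momenta, dominated convergence therefore allows us to use parabolic bands.

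Set $x=k_a-p_1$, $y=k_a-p_2$, $A=k_a+k_b$ and $B=k_a-k_b$. In $P$ we then have $D=AB-xy$. Lines 1 and 2 are occupied for $x\in[B,A]$ and $y\in[B,A]$, and line 3 for $x+y\in[0,A+B]$. The integral is a function $P_0$ of $\rho=B/A$ alone.

Consider the flow $A\to Ae^\lambda$, $B\to Be^{-\lambda}$. It leaves $D$ unchanged, so that only the moving boundaries contribute to $dP_0/d\lambda$. We again impose $|D|>\varepsilon$. The contributions are:

- $-2\ln\dfrac{A+B}{A-B}$ from the lines $x=B$ and $y=B$, where $D=B(A-y)$ or $B(A-x)$;
- $-2\ln\dfrac{A^2(A^2-B^2)}{\varepsilon^2}$ from the lines $x=A$ and $y=A$, where $D=A(B-y)$ or $A(B-x)$;
- $4\ln\dfrac{(A-B)^2}{\varepsilon}$ from the line $x+y=A+B$, where $D=(x-A)(x-B)$.

Their sum is $8\ln(1-\rho)-4\ln(1+\rho)$. Since $d\rho/d\lambda=-2\rho$ and $P_0(0)=F(0^+,0^+)=\pi^2/6$ for equal wavevectors, we find

$$
P_0(\rho)=\frac{\pi^2}{6}+4\,\mathrm{Li}_2(\rho)-2\,\mathrm{Li}_2(-\rho).
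$$

In the same limit Eq. (7) becomes

$$
F=\frac{\pi^2}{2}-2\,\mathrm{Li}_2(1+\rho)=\frac{\pi^2}{6}+2\,\mathrm{Li}_2(-\rho)+2\ln|\rho|\,\ln(1+\rho).
$$

We insert both expressions into Eq. (4), now with $\rho=(k_2-k_1)/(k_2+k_1)>0$. The result is

$$
\boxed{\;S\to S_0=2\,\mathrm{Li}_2(\rho)-2\,\mathrm{Li}_2(-\rho)-4\ln\frac{k_2}{k_1}\,\ln\frac{k_2+k_1}{k_2-k_1}\;}\tag{18}
$$

Its derivative is

$$
\frac{dS_0}{d\rho}=12\,\frac{\mathrm{artanh}\,\rho}{\rho}-8\,\frac{\ln(1/\rho)}{1-\rho^2}.
$$

The first fraction increases with $\rho$ and the second decreases, so $S_0$ is strictly convex. It starts from $S_0(0)=0$ with slope $-\infty$ and ends at $S_0(1)=\pi^2/2$. Hence it has exactly one zero in $(0,1)$. One finds $S_0\approx0.10$ at $k_1/k_2=0.21$ and $S_0\approx-0.01$ at $k_1/k_2=0.22$. The smaller Fermi sea thus shrinks only if it holds less than about 22% as many particles as the larger one.

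Equation (18) also solves the dilute $t_1$–$t_2$ Hubbard model, whose dispersion is $-2t_1\cos p-2t_2\cos2p$ with $t_1,t_2>0$. Its two Fermi seas are centered at $0$ and $\pi$, and we let $k_2$ and $k_1$ denote their half-widths. The dilute limit at fixed $k_1/k_2$ implies $t_1/t_2\to0$, and the same dominated-convergence argument applies to each of the two minima.

Momentum conservation modulo $2\pi$ then selects the same four processes as parity does in the ladder. The vertex is $U$ instead of $U/2$, and the curvature at the minima corresponds to $t=4t_2$. Equations (5) and (18) therefore hold with $t$ replaced by $t_2$ and $v_a=8t_2k_a$.

**Discussion** – Fix a filling $0<n<1$ and increase $t_p$ from zero to the band edge. The function $S$ is continuous along this path. It is negative at the start by Eq. (12) and positive at the end by Eq. (14). Together with Eq. (17) and particle–hole symmetry, this proves that *the second-order shift changes sign as a function of $t_p$ at every filling $0<n<2$*. By the same argument, for every $t_p\le1.46\,t$ it changes sign as the ladder is doped from half filling to the band edge.

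No positive choice of $\Lambda_0$ in Eq. (1) reproduces this behavior, and no choice at all gives the nonzero shift at half filling. The trends found in Ref. [3] and in Refs. [5–7] are the two ends of the single function $S$.

The formulas pass several checks. For a single chain the second-order self-energy is $-U^2F/8\pi^2t$, so Eq. (8) is the known weak-coupling problem treated by Metzner and Vollhardt [10]. The limits $F=\pi^2/6$ and $F=\pi^2/2$ give $-U^2/48t$ and $-U^2/16t$. These agree with the second-order chemical potential of the Gaudin–Yang gas [11] and with McGuire's impurity energy [12]. The low-density result $P_0(1)=\pi^2$, $P_0(-1)=-\pi^2/2$ agrees with the independently derived band-edge integrals at $k\to0$.

Our statements concern the coefficient of $U^2$, and we do not address the convergence of the series. The exponentially small gaps of the ladder [2] do not appear at any order. Near the band edge the expansion requires $U\ll v_1$, because a more dilute band is strongly coupled [2,13]. This is why the limits $k_1\to0$ and $U\to0$ do not commute, and why the extra $\pi^2/6$ appears in Eq. (15).

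Two questions remain open. We have shown that the zero of $S$ is unique only at half filling and in the dilute limit. We have also treated the $t_1$–$t_2$ model only at low density, so our results do not extend to its Mott–Hubbard transition.

**Conclusions** – We have obtained the complete order-$U^2$ renormalization of the Fermi points of the two-leg Hubbard ladder, free of any cut-off. Its sign reverses at every filling. The interaction equalizes the two Fermi seas when they are similar in size and depletes the smaller one when it is nearly empty. We have located the reversal through closed formulas at half filling and at low density, and have determined the second-order shift of the threshold for occupying the second band.
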